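\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\kk}{k}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A parity count for nearly Gorenstein Ehrhart rings]{A parity count proves unimodality for standard graded nearly Gorenstein Ehrhart rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
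\subjclass[2020]{Primary 52B20, 05E40; Secondary 13H10}
\keywords{Ehrhart ring, nearly Gorenstein ring, canonical trace ideal, integer decomposition property, unimodality, parity argument}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hibi and Miyashita that a standard graded Ehrhart ring has an alternatingly increasing $h$-vector under any one of three conditions on its canonical module. The theorem covers all nearly Gorenstein rings of this kind. The proof evaluates one finite sum in two ways, using the fact that a line through the interior of a cube crosses the boundary twice. This count replaces the duality pairing, the Frobenius splitting, and the differential operators of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and let $R$ be a $d$-dimensional standard graded Cohen--Macaulay $\kk$-algebra, with homogeneous maximal ideal $\m_R$ and graded canonical module $\omega_R$. Write its Hilbert series as $(h_0+h_1t+\cdots+h_st^s)/(1-t)^d$ with $h_s\neq0$. The sequence $h(R)=(h_0,\ldots,h_s)$ is the \emph{$h$-vector} of $R$. It is \emph{unimodal} if it weakly increases up to some position and weakly decreases from there on.

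For a lattice polytope $P$, the \emph{Ehrhart ring} $A_P$ is the monoid algebra of the lattice points in the cone over $P\times\{1\}$, graded by the last coordinate. The polytope has the \emph{integer decomposition property} (IDP) if each of these points is a sum of such points of degree one, that is, if $A_P$ is standard graded.

Hibi \cite{H89} and Stanley \cite{S89} conjectured unimodality for standard graded Gorenstein domains, and Ohsugi and Hibi \cite{OH06} singled out the toric case. For Gorenstein Ehrhart rings, Bruns and R\"omer \cite{BR07} obtained it from a regular unimodular triangulation. The general IDP case was announced in \cite{APPS22} and proved by Adiprasito, Papadakis, and Petrotou \cite{APP25}; see also \cite{AKOPP26}. Neither hypothesis can simply be dropped, by the examples of Musta\c{t}\u{a} and Payne \cite{MP05} and of Ferroni \cite{F26}.

The Gorenstein hypothesis can, however, be weakened. The images of all homomorphisms $\omega_R\to R$ generate the \emph{canonical trace ideal} $\tr_R(\omega_R)$, and $R$ is \emph{nearly Gorenstein} when this ideal contains $\m_R$ \cite{HHS19}. Miyashita \cite{M26} introduced the weaker condition
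\[
(\natural)\qquad \m_R\subseteq\sqrt{[\tr_R(\omega_R)]_1R}.
\]
One calls $R$ \emph{level} if the minimal generators of $\omega_R$ all have the same degree, and \emph{anticanonical level} if those of $\Hom_R(\omega_R,R)$ do. The purpose of this paper is to give a simpler proof of the following theorem.

\begin{maintheorem}[{Hibi and Miyashita \cite[Theorem~A]{HM26}}]\label{thm:A}
Let $R=A_P$ be the Ehrhart ring of an IDP lattice polytope $P$ over any field, and write $h(R)=(h_0,\ldots,h_s)$. Assume at least one of the following:
\begin{enumerate}
\item condition $(\natural)$ holds;
\item $[\tr_R(\omega_R)]_1\neq0$, and $R$ is both level and anticanonical level;
\item the relative interior of $P$ contains a lattice point, and $R$ is level.
\end{enumerate}
Then $h_i\leq h_{s-i}\leq h_{i+1}$ whenever $0\leq 2i<s$. In other words, $h(R)$ is \emph{alternatingly increasing}:
\[
h_0\leq h_s\leq h_1\leq h_{s-1}\leq\cdots\leq h_{\lceil s/2\rceil}.
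\]
Consequently $h_0\leq\cdots\leq h_{\lceil s/2\rceil}\geq\cdots\geq h_s$.
\end{maintheorem}

Case~(1) includes the nearly Gorenstein rings, and hence the Gorenstein ones.

\begin{corollary}[\cite{HM26}]
If an Ehrhart ring is standard graded and nearly Gorenstein, then its $h$-vector $(h_0,\ldots,h_s)$ is unimodal and $h_{\lceil s/2\rceil}$ is a largest entry.
\end{corollary}

The proof in \cite{HM26} compares Artinian reductions of $R$ and $\omega_R$ through two multiplication maps. It works in characteristic two with indeterminate coefficients, a method due to Papadakis and Petrotou \cite{PP20}. We keep this setting and these two maps. Hibi and Miyashita prove that the maps are injective in low degrees by an anisotropy argument. They multiply a relation by the kernel element, differentiate with respect to the coefficients, apply a compatible Frobenius splitting, and finish with the perfect pairing between the two reductions. The proofs of the Gorenstein case in \cite{APP25,AKOPP26} also use that pairing, together with identities for its volume map.

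We prove directly that the maps are surjective in high degrees. The main step, Lemma~\ref{lem:cube}, is a statement about $d+1$ Laurent polynomials in $d$ variables. Its proof is a count modulo two on the boundary of a cube, and it uses only linear algebra and convexity. From commutative algebra we need only the classical facts that express the hypotheses through lattice points and the $h_i$ as dimensions. Since the argument is about monomials, it does not address the separate results of \cite{HM26} on $F$-pure algebras and on graded domains.

In Section~\ref{sec:trace}, we turn the hypotheses of Theorem~\ref{thm:A} into a statement about lattice points. Section~\ref{sec:cube} contains the parity count and the proof of the theorem.

\section{Canonical trace ideals and lattice points}\label{sec:trace}

In this section, we fix notation and extract the one consequence of conditions (1)--(3) that we need. Let $P$ be an IDP lattice polytope of dimension $d-1$. Theorem~\ref{thm:A} is trivial for a point, so let $d\geq2$. After choosing coordinates on the lattice in the affine span of $P$, we have $P\subset\RR^{d-1}$. Set $C=\RR_{\geq0}(P\times\{1\})\subset\RR^d$, and let $\deg y$ be the last coordinate of $y\in\RR^d$. For $X\subseteq\RR^d$, let $\kk[X]$ be the span of the Laurent monomials $x^y$ with $y\in X\cap\ZZ^d$.

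Throughout, $\nu$ ranges over the primitive integral linear forms that define the facets of $C$ and are nonnegative on $C$. Set $S=C\cap\ZZ^d$ and
\[
S^+=\{y\in\ZZ^d:\nu(y)\geq1\text{ for all }\nu\},\qquad
S^-=\{y\in\ZZ^d:\nu(y)\geq-1\text{ for all }\nu\}.
\]
Thus $S^+$ is the set of interior lattice points of $C$, and $S^++S^-\subseteq S$. A subscript $n$ selects the finitely many points of degree $n$.

We use three classical facts, valid over every field. The ring $R=\kk[S]$ is Cohen--Macaulay of dimension $d$ \cite[Theorem~1]{Hoc72}. The ideal $I=\kk[S^+]$ is its graded canonical module, and so is Cohen--Macaulay of dimension $d$ \cite[Theorem~6.3.5]{BH98}. By Ehrhart--Macdonald reciprocity \cite[Chapter~4]{BeR15}, the Hilbert series of $I$ is $\sum_ih_it^{d-i}/(1-t)^d$. Hence the least degree in $S^+$ is $r=d-s\geq1$. Moreover, a linear system of parameters $\Theta$ is a regular sequence on $R$ and on $I$, so
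\begin{equation}\label{eq:dimensions}
\dim_{\kk}[R/\Theta R]_n=h_n,\qquad \dim_{\kk}[I/\Theta I]_n=h_{d-n}.
\end{equation}

The module $\Hom_R(I,R)=(R:I)$ is spanned by the monomials $x^y$ with $y+S^+\subseteq S$. Each $\nu$ takes the value $1$ on $S^+$: start from any lattice point with $\nu=1$ and add a large multiple of a lattice point in the relative interior of the corresponding facet. Therefore
\[
\Hom_R(\omega_R,R)\cong\kk[S^-],\qquad \tr_R(\omega_R)=\kk[S^++S^-].
\]

The next lemma is a lattice point version of \cite[Lemma~2.4]{HM26}, which we prove by Carath\'eodory's theorem. The observation about vertices in its proof appears in \cite[Proposition~4.1]{M26}; compare also \cite{HKMM23}.

\begin{lemma}\label{lem:points}
Each of the conditions \textup{(1)--(3)} of Theorem~\ref{thm:A} implies both of the following.
\begin{enumerate}
\item[(a)] If $y\in S^+$ and $\deg y>d$, then $y\in S^+_r+S$.
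\item[(b)] If $y\in S$ and $\deg y>s$, then $y\in S^-_{1-r}+S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1), and let $v$ be a vertex of $P\times\{1\}$. By $(\natural)$, a positive multiple of $v$ is the sum of a degree-one point of $S^++S^-$ and a point of $S$. Since $v$ spans an extremal ray of $C$, the first summand is $v$. So $v=g+g'$ with $g\in S^+$ and $g'\in S^-$. If $\deg g>r$, take $g_0\in S^+_r$. Then $g_0+g'\in S$ has degree at most zero, so it is $0$, and we may replace $(g,g')$ by $(g_0,v+g')$. Thus every vertex lies in $S^+_r+S^-_{1-r}$.

Write $y=\sum_{j=1}^d\mu_jv_j$ with linearly independent vertices $v_j$ and $\mu_j\geq0$, so that $\sum_j\mu_j=\deg y$. Let $v_j=g_j+g_j'$ with $g_j\in S^+_r$ and $g_j'\in S^-_{1-r}$. In (a), some $\mu_j$ exceeds $1$. Then $y-v_j$ is a positive combination of the same vertices as $y$, so $y-v_j\in S^+$ and $y-g_j=(y-v_j)+g_j'\in S$. In (b), some $\mu_j$ is at least $1$, since otherwise $\sum_j(1-\mu_j)v_j$ would be a point of $S^+$ of degree $d-\deg y<r$. Then $y-g_j'=(y-v_j)+g_j\in S$.

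Under (2) or (3), levelness says that $S^+=S^+_r+S$, which gives (a). For (b) it suffices to show that $0\in S^-_{1-r}+S$. This is clear under (3), where $r=1$. Under (2), we have $S^-=S^-_m+S$ for some $m$, and $r+m\leq1$ because $S^++S^-$ has a point of degree one. By IDP, the point $0\in S^-$ is the sum of a point of $S^-_m$ and $-m$ points of $S_1$. As $0\leq1-r-m\leq-m$, we can move $1-r-m$ of the latter into the first summand, which then lies in $S^-_{1-r}$.
\end{proof}

\section{Chords of a cube and Ehrhart rings}\label{sec:cube}

In this section, we prove a membership criterion for monomials and apply it twice to obtain Theorem~\ref{thm:A}. In both applications, $K[V]$ and $K[W]$ below will be the Ehrhart ring and its canonical ideal, once in each order.

\begin{lemma}\label{lem:cube}
Let $E_0\subset\ZZ^d$ and $E_1,\ldots,E_d\subset S$ be finite sets, and let $V,W\subseteq\RR^d$ be open convex sets such that
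\begin{equation}\label{eq:VW}
V+C\subseteq V,\quad W+C\subseteq W,\quad V+E_0\subseteq W,\quad V\cap(-W)\neq\emptyset.
\end{equation}
Let $K$ be the field of rational functions over $\FF_2$ in variables $\tau_{i,e}$, where $0\leq i\leq d$ and $e\in E_i$, and set $\theta_i=\sum_{e\in E_i}\tau_{i,e}x^e$. If $u\in\ZZ^d$ and $2u\in E_0+\cdots+E_d+S$, then
\[
x^u\in\theta_0K[V]+\theta_1K[W]+\cdots+\theta_dK[W].
\]
\end{lemma}
\begin{proof}
Let $\lambda\colon K[\ZZ^d]\to K$ be a linear functional that vanishes on the right-hand side. We must show that $\lambda(x^u)=0$. Write $\lambda(b)=\lambda(x^b)$ for $b\in\ZZ^d$, and set $\lambda(b)=0$ for $b\in\RR^d\setminus\ZZ^d$. Fix $w\in S$ with $2u-w\in E_0+\cdots+E_d$. For $a=(a_0,\ldots,a_d)\in E_0\times\cdots\times E_d$, set
\[
\tau^a=\tau_{0,a_0}\cdots\tau_{d,a_d},\qquad m_a=\tfrac12(w+a_0+\cdots+a_d).
\]
The point $u$ is one of the $m_a$. The $\tau^a$ are distinct squarefree monomials, so they are linearly independent over the subfield $\FF_2(\tau_{i,e}^2)$ of squares in $K$. It therefore suffices to prove that
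\begin{equation}\label{eq:identity}
\sum_a\tau^a\lambda(m_a)^2=0.
\end{equation}

\smallskip
\noindent\emph{The cube.} Choose $\eps_0$ in the open set $V\cap(-W)$ and $\eps_1,\ldots,\eps_d\in\RR^d$ near $0$, so that all the points $\eps_0\pm\eps_1\pm\cdots\pm\eps_d$ lie in $V\cap(-W)$ and the $d(d+1)$ coordinates of the $\eps_j$ are algebraically independent over $\QQ$. Let $Q=[-1,1]^{d+1}$, with coordinates $c_0,\ldots,c_d$, and let $F_i$ be its facet $c_i=1$. For each $a$, define an affine map $\pi_a\colon\RR^{d+1}\to\RR^d$ by
\[
\pi_a(c)=m_a+\sum_{j=0}^dc_j\Bigl(\frac{a_j}2+\eps_j\Bigr)
=\frac w2+\sum_{j=0}^d\frac{1+c_j}2\,a_j+\sum_{j=0}^dc_j\eps_j.
\]
These maps have two properties.
\begin{enumerate}
\item[(i)] For $b\in\ZZ^d$, the fiber $\pi_a^{-1}(b)$ is a line. If it meets $Q$, then it meets the boundary of $Q$ in exactly two points, each lying on only one facet.
\item[(ii)] For $c\in F_i$, the points $\pi_a(c)-a_i$ and $\pi_a(-c)$ do not depend on $a_i$. The first lies in $V$ if $i=0$, and in $W$ if $i\geq1$.
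\end{enumerate}

For (i), the vectors $p_j=a_j/2+\eps_j$ have algebraically independent coordinates. They span $\RR^d$, so the fibers are lines. If $\pi_a(c)=b$ with $c_i,c_l\in\{\pm1\}$ and $i\neq l$, then $b-m_a-c_ip_i-c_lp_l$ lies in the span of the other $d-1$ vectors $p_j$. This is impossible, because the determinant of these $d$ vectors is a nonzero polynomial over $\QQ$ in the coordinates of $p_0,\ldots,p_d$. So the line avoids the faces of codimension two. If it meets $Q$, it therefore passes through the interior, and (i) follows.

The first assertion of (ii) is visible in the second formula for $\pi_a$. For the second, convexity lets us assume that $c$ is a vertex of $F_i$. Then $\eps=\sum_jc_j\eps_j$ lies in $V$ if $c_0=1$, and in $W$ if $c_0=-1$. Now $\pi_a(c)-a_i$ is obtained by adding a point of $C$ to
\[
\begin{cases}
\eps\in V&\text{if }i=0,\\
\eps+a_0\in W&\text{if }i\geq1\text{ and }c_0=1,\\
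\eps\in W&\text{if }i\geq1\text{ and }c_0=-1,
\end{cases}
\]
so (ii) follows from \eqref{eq:VW}.

\smallskip
\noindent\emph{The count.} Consider
\[
\Sigma=\sum_a\tau^a\sum_{i=0}^d\ \sum_{c\in F_i}\lambda(\pi_a(c))\,\lambda(\pi_a(-c)).
\]
Each $\pi_a(Q)$ contains finitely many lattice points, so by (i) only finitely many terms are nonzero.

First fix $i$, a point $c\in F_i$, and all $a_j$ with $j\neq i$, and sum over $a_i$. By (ii), the points $y=\pi_a(c)-a_i$ and $\pi_a(-c)$ stay fixed, so the result is a multiple of $\sum_{a_i\in E_i}\tau_{i,a_i}\lambda(y+a_i)$. This factor is trivially zero if $y\notin\ZZ^d$. Otherwise it equals $\lambda(\theta_ix^y)$, which is zero by (ii) and the choice of $\lambda$. Hence $\Sigma=0$.

Next fix $a$. For $b\in\ZZ^d$, set $b^*=2m_a-b$, and let $n(b)$ be the number of points of the line $\pi_a^{-1}(b)$ on $F_0\cup\cdots\cup F_d$. We have $\pi_a(c)=b$ if and only if $\pi_a(-c)=b^*$. So the inner double sum in $\Sigma$ is
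\[
\sum_{b\in\ZZ^d}n(b)\lambda(b)\lambda(b^*),
\]
and $n(b^*)$ counts the points of $\pi_a^{-1}(b)$ on the opposite facets $-F_0,\ldots,-F_d$. By (i), $n(b)+n(b^*)$ is $2$ if the line meets $Q$, and $0$ otherwise. In characteristic two, the terms for $b$ and $b^*$ therefore cancel whenever $b\neq b^*$. This leaves only $b=m_a$, if $m_a$ is a lattice point. Its fiber passes through the center of $Q$, so $2n(m_a)=2$. In all cases the inner double sum equals $\lambda(m_a)^2$. Thus $\Sigma$ is the left-hand side of \eqref{eq:identity}, and the proof is complete.
\end{proof}

\begin{remark}
The sum in \eqref{eq:identity} is modeled on the Parseval--Rayleigh identity of \cite{APPS22,APP25}, where a sum of the same shape, with $d$ forms in place of $d+1$, computes the volume map. There too, the independence of the coefficients is used to isolate a single square. Here $\lambda$ is any functional on the cokernel, and no volume map has to be constructed. Pairing the ends of generic fibers under an antipodal symmetry is a familiar device from proofs of the Borsuk--Ulam theorem \cite[Chapter~2]{Mat03}.
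\end{remark}

It remains to choose $E_0$, $V$, and $W$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $C^\circ$ be the interior of $C$, and set
\[
D=\{y\in\RR^d:\nu(y)>-1\text{ for all }\nu\}.
\]
These open convex sets are stable under addition of $C$, and their sets of lattice points are $S^+$ and $S$, respectively. We have $D+S^+\subseteq C^\circ$ and $C^\circ+S^-\subseteq D$. Also $C^\circ$ meets $-D$, which is a neighborhood of $0$. So \eqref{eq:VW} holds for both of the triples
\[
(E_0,V,W)=(S^+_r,\,D,\,C^\circ)\qquad\text{and}\qquad(E_0,V,W)=(S^-_{1-r},\,C^\circ,\,D).
\]
In either case take $E_1=\cdots=E_d=S_1$, let $K$ and $\theta_0,\ldots,\theta_d$ be as in Lemma~\ref{lem:cube}, and set $\Theta=(\theta_1,\ldots,\theta_d)$. These are $d$ generic linear forms in the $d$-dimensional standard graded algebra $K[S]$, and hence a system of parameters. The $h_i$ depend only on $P$, so \eqref{eq:dimensions} over $K$ gives the Hilbert functions of
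\[
A=K[S]/\Theta K[S]\qquad\text{and}\qquad M=K[S^+]/\Theta K[S^+].
\]
By IDP, every point of $S$ of degree at least $d$ lies in $E_1+\cdots+E_d+S$. Fix $i$ with $0\leq2i<s$.

Take the first triple, so that $\deg\theta_0=r$. If $u\in S^+_{d-i}$, then $\deg(2u)>2d-s=d+r$. By Lemma~\ref{lem:points}(a), $2u$ is the sum of a point of $E_0$ and a point of $S$ of degree at least $d$. Lemma~\ref{lem:cube} gives $x^u\in\theta_0K[S]+\Theta K[S^+]$. Hence $\times\theta_0\colon A_{s-i}\to M_{d-i}$ is surjective, and $h_i\leq h_{s-i}$.

Take the second triple, so that $\deg\theta_0=1-r$. If $u\in S_{s-i}$, then $\deg(2u)\geq s+1=d+(1-r)$. By Lemma~\ref{lem:points}(b), $2u$ is again the sum of a point of $E_0$ and a point of $S$ of degree at least $d$. Lemma~\ref{lem:cube} gives $x^u\in\theta_0K[S^+]+\Theta K[S]$. Hence $\times\theta_0\colon M_{d-i-1}\to A_{s-i}$ is surjective, and $h_{s-i}\leq h_{i+1}$.
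\end{proof}

\begin{remark}
For an arbitrary IDP polytope, apply Lemma~\ref{lem:cube} with $E_0=\cdots=E_d=S_1$ and $V=W=D$. It shows that $\times\theta_0\colon A_{n-1}\to A_n$ is surjective whenever $2n\geq d+1$. This recovers the inequalities $h_{\lfloor d/2\rfloor}\geq h_{\lfloor d/2\rfloor+1}\geq\cdots$ of \cite[Corollary~2.2]{APP25}, where $h_n=0$ for $n>s$.
\end{remark}

\end{document}
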